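\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}{Construction}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OH}{O(H_{M_n})}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof that Homological Nielsen Realization\\ is Sparse for the Manifolds $\#_n\cp^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Pesikoff proved that, for large $n$, almost no subgroup and almost no odd order element of the isometry group of $H_2(\#_n\cp^2;\Z)$ comes from a finite group of diffeomorphisms. We give a short proof of all four parts of this theorem from classical fixed-point theorems and elementary counting. It uses neither gauge theory nor the enumeration of the subgroups of $S_n$. Three parts come out stronger: a diagonal subgroup of rank at least $4$ is never realizable, and there are only $\exp(O(n^{3/2}\log^2 n))$ realizable subgroups in all.
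\end{abstract}

\section{Introduction}

Let $M_n=\#_n\cp^2$, and let $\OH$ be the group of automorphisms of $H_2(M_n;\Z)$ that preserve the intersection form. The classes $e_1,\dots,e_n$ of lines in the summands are an orthonormal basis, so $\OH$ is the group of signed permutation matrices:
\[\OH=G_n\rtimes S_n,\]
where $G_n\cong(\Z/2\Z)^n$ consists of the diagonal matrices and $S_n$ of the permutation matrices. The \emph{rank} of $H\le G_n$ is $\log_2|H|$.

Call $H\le\OH$ \emph{realizable} if some subgroup of $\Diff^+(M_n)$ maps isomorphically onto $H$ through its action on homology. Call an element realizable if the group it generates is. The \emph{homological Nielsen realization problem} is to decide which subgroups are realizable.

\medskip
\noindent\textbf{Convention on Randomness.} Elements and subgroups of a specified kind are sampled uniformly. The words \emph{up to conjugacy} mean that conjugacy classes are sampled uniformly instead. An event holds \emph{asymptotically almost never} if its probability has limit $0$ as $n\to\infty$.

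\medskip
The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[\textbf{Main Theorem}; Pesikoff {\cite[Theorem 1.1]{P}}]\label{thm:main}\hfill
\begin{enumerate}
\item In each of $\OH$ and $S_n$, a random element of odd order is asymptotically almost never realizable.
\item A random subgroup of $\OH$ is asymptotically almost never realizable, and likewise up to conjugacy.
\item For $n\ge1$, every subgroup of $G_n$ of rank at most $2$ is realizable. A subgroup of $G_n$ is not realizable if $n$ is odd and its rank is at least $4$, or if its rank exceeds $8+\log_2n$.
\item For fixed $k\ge4$, the probability that a random rank-$k$ subgroup of $G_n$ is realizable has $\limsup$ at most $2^{-k}$.
\end{enumerate}
\end{theorem}

The proof rests on three observations.
\begin{itemize}
\item \emph{A realization of a diagonal subgroup has a global fixed point.} This follows from one cup product computation, and it excludes rank at least $4$ for every $n$. The probability in part 4 is therefore $0$. No analysis of fixed surfaces is needed.
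\item \emph{For a large prime $p$, the signature formula for $f$ survives raising the rotation numbers to the $p$th power.} Comparing $f$ with $f^p$ then gives an obstruction strong enough for part 1. It replaces the theorem of Hambleton--Tanase \cite{HT}, which is proved with Yang--Mills moduli spaces and on which \cite{P} relies.
\item \emph{A realizable group is small.} Its Sylow subgroups have order polynomial in $n$, and an elementary argument then bounds its order by $\exp(O(\sqrt n\log n))$. Part 2 follows by counting generating sets. The proof in \cite{P} uses instead the Hurwitz bound, a count of cocycles, and the theorem \cite{RT} that $S_n$ has $2^{n^2/16+o(n^2)}$ subgroups.
\end{itemize}
No statement of \cite{P} is assumed. The further results of \cite{P}, such as those about small $n$, are not treated here.

\medskip
\noindent\textbf{Outline of the Paper.} Section~\ref{sec:gn} concerns $G_n$ and proves parts 3 and 4 of Theorem~\ref{thm:main}. Section~\ref{sec:sn} concerns elements of odd order and proves part 1. Section~\ref{sec:general} concerns arbitrary subgroups and proves part 2. The three sections are independent. Throughout, a finite group of diffeomorphisms is given an invariant metric. The stabilizer of a point $x$ then embeds in $SO(T_xM_n)$ and acts linearly in exponential coordinates at $x$.

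\medskip
\noindent\textbf{Related work.} Several ideas are retained from \cite{P}: the equivariant sums in Section~\ref{sec:constr} (which Pesikoff traces to S.~Lee), the plan of comparing fixed points of a permutation with its cycles of prime length, the weighted measures of Section~\ref{sec:sn} and their factorial moments, and the comparison of few-generator subgroups with the subspaces of $G_n$.

The use of cup products and Borel's theorem to find a fixed point is taken from Edmonds \cite{E98}, who treated homologically trivial actions on $4$-manifolds; see also McCooey \cite{Mc}. We apply it to groups that act trivially only modulo $2$. Baraglia \cite{B23} gave earlier examples of non-realizable elementary abelian $2$-groups.

The closest precedent for Section~\ref{sec:sn} is Edmonds \cite{E05}, who compared the signature formulas of $f$ and $f^p$ for $f$ of prime power order. The last paragraph of our proof of Proposition~\ref{prop:obstr} is an argument from \cite[\S7]{E05}. Edmonds also showed that raising rotation numbers to the $p$th power can destroy the signature formula \cite[\S6]{E05}. What we add is that this cannot happen when $p$ is large, by a lemma in the spirit of Mann's theorem on sums of roots of unity \cite{Ma}. For actions of prime order, Baraglia \cite{B26} has recently reproved the Hambleton--Tanase theorem by Seiberg--Witten theory.

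In Section~\ref{sec:general}, the first step of Lemma~\ref{lem:sylow} is standard; see Mundet i Riera \cite[Lemma 2.5]{Mu}. Lemma~\ref{lem:perm} uses the usual greedy choice of base points \cite{Bl}. Bounding the order of a permutation group one prime at a time goes back to Wielandt and Praeger--Saxl \cite{PS}.

\section{Realization in $G_n\le\OH$}\label{sec:gn}

Parts 3 and 4 of Theorem~\ref{thm:main} are immediate from the following statement.

\begin{theorem}\label{thm:diag}
Let $n\ge1$ and $H\le G_n$.
\begin{enumerate}
\item If $H$ has rank at most $2$, then it is realizable.
\item If $H$ has rank at least $4$, then it is not realizable.
\end{enumerate}
\end{theorem}

\subsection{A construction for realization}\label{sec:constr}

Let $V=(\Z/2\Z)^2$. We regard its four characters $V\to\{\pm1\}$ as real representations of dimension one.

\begin{constr}
For characters $\alpha,\beta,\gamma$, let $X(\alpha,\beta;\gamma)$ be $\cp^2$ with $v\in V$ acting by
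\[[x:y:z]\mapsto[\alpha(v)x:\beta(v)y:z],\]
followed by complex conjugation if $\gamma(v)=-1$. This action preserves orientation, acts on $H_2$ by $\gamma$, and fixes $a=[0:0:1]$ and $b=[1:0:0]$. Taking real and imaginary parts of affine coordinates gives the tangent representations
\[T_a=\alpha\oplus\alpha\gamma\oplus\beta\oplus\beta\gamma,\qquad
T_b=\alpha\oplus\alpha\gamma\oplus\alpha\beta\oplus\alpha\beta\gamma.\]
Negating one summand is an orientation-reversing equivariant isometry of $T_a$. Hence $X(\alpha,\beta;\gamma)$ can be attached at $a$, by an oriented equivariant connected sum, to any fixed point with tangent representation isomorphic to $T_a$.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:diag}, part 1]
We may assume $H\ne1$. Regard $H$ as a direct factor of $V$, and extend its diagonal entries to characters $\gamma_1,\dots,\gamma_n$ of $V$. These are not all trivial.

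Let $R$ be the sum of the four characters. The action of $V$ on the unit sphere $S^4\subset 1\oplus R$ preserves orientation and fixes a circle, along which the tangent representation is $R$. For each $i$ with $\gamma_i\ne1$, choose $\alpha_i\notin\{1,\gamma_i\}$. Then $X(\alpha_i,1;\gamma_i)$ has $T_a\cong R$, and we attach these summands at distinct points of the circle.

In any one of them, $T_b$ has the form $\alpha\oplus\alpha\oplus\beta\oplus\beta$. At a fixed point of this form we can attach $X(\alpha,\beta;1)$, whose own point $b$ is again of this form. Repeat this once for each $i$ with $\gamma_i=1$. The result is an action of $V$ on $M_n$ with $v_*e_i=\gamma_i(v)e_i$ for all $i$. Its restriction to $H$ realizes $H$.
\end{proof}

\subsection{Obstructing high rank realization}

For an action of a finite group $H$ on $X$, write $X_H=EH\times_HX$ and $H^*_H(X)=H^*(X_H)$.

\begin{theorem}[Borel {\cite[Chapter XII, Theorem 3.4]{Bo}}]\label{thm:borel}
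Let $H\cong(\Z/2\Z)^r$ act smoothly on a closed connected manifold $X$, and trivially on $H^*(X;\F_2)$. If the mod $2$ Serre spectral sequence of $X\to X_H\to BH$ degenerates at $E_2$, then $H$ fixes a point of $X$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:diag}, part 2]
Suppose $H\le G_n$ is realized and $n\ge2$. The ring $H^*(M_n;\F_2)$ is generated by the classes $x_1,\dots,x_n$ dual to the $e_i$, and $x_ix_j=0$ for $i\ne j$. Since signs disappear modulo $2$, the group $H$ acts trivially on this ring. There is no cohomology in odd degrees, so
\[E_3=E_2=H^*(BH;\F_2)\otimes H^*(M_n;\F_2).\]
Put $w_i=d_3x_i\in H^3(BH;\F_2)$. For $i\ne j$,
\[0=d_3(x_ix_j)=w_i\otimes x_j+w_j\otimes x_i .\]
As $x_i$ and $x_j$ are linearly independent, $w_i=w_j=0$. Later differentials vanish on the $x_i$ for reasons of degree. The $x_i$ and the bottom row generate $E_2$, so the spectral sequence degenerates.

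By Theorem~\ref{thm:borel}, $H$ fixes a point, and so it embeds in $SO(4)$. Commuting involutions are simultaneously diagonalizable, and $SO(4)$ has eight diagonal matrices. Thus $H$ has rank at most $3$.
\end{proof}

\section{Realization in $S_n<\OH$: elements of odd order}\label{sec:sn}

For $\phi\in\OH$, let $c_d=c_d(\phi)$ be the number of $d$-cycles of the underlying permutation $\sigma$. The element $\phi$ has odd order exactly when $\sigma$ has odd order and the signs along each cycle multiply to $+1$. In that case $\phi$ becomes the permutation matrix $\sigma$ after negating some of the $e_i$, so for every prime $p$,
\begin{equation}\label{eq:trace}
\tr\phi=c_1,\qquad \tr\phi^p=c_1+pc_p .
\end{equation}

We deduce part 1 of Theorem~\ref{thm:main} from two propositions. The first is topological.

\begin{prop}\label{prop:obstr}
If $\phi\in\OH$ is realizable and has odd order, then at most $2c_1+4$ primes $p>4^{c_1+2}$ satisfy $c_p=1$.
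\end{prop}

For the second, let $c(\sigma)$ be the total number of cycles of $\sigma$. Let $\PP_{n,\theta}$ be the probability measure on odd order permutations in $S_n$ that is proportional to $\theta^{c(\sigma)}$. A random odd order element of $S_n$ has law $\PP_{n,1}$. Each odd order $\sigma$ underlies exactly $2^{n-c(\sigma)}$ odd order elements of $\OH$, so the permutation underlying a random odd order element of $\OH$ has law $\PP_{n,1/2}$.

\begin{prop}\label{prop:poisson}
Fix $\theta\in\{1,\frac12\}$ and a finite set $D$ of odd positive integers. Under $\PP_{n,\theta}$, the vector $(c_d)_{d\in D}$ converges in distribution to $(Z_d)_{d\in D}$, where the $Z_d$ are independent Poisson variables with means $\theta/d$.
\end{prop}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:main}, assuming Propositions~\ref{prop:obstr} and~\ref{prop:poisson}]
Fix an integer $k\ge0$ and a finite set $\mathcal P$ of primes greater than $4^{k+2}$. If $\phi$ is realizable, then either $c_1>k$, or $c_p=1$ for at most $2k+4$ primes $p\in\mathcal P$. In either group, therefore,
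\[\limsup_{n\to\infty}\PP(\phi\text{ is realizable})\le\PP(Z_1>k)+\PP\bigl(\#\{p\in\mathcal P:Z_p=1\}\le2k+4\bigr).\]
The events $Z_p=1$ are independent, with probabilities $(\theta/p)e^{-\theta/p}$. Since $\sum_p1/p$ diverges, almost surely infinitely many of them occur, by the Borel--Cantelli lemma. So the last term tends to $0$ as $\mathcal P$ exhausts the primes greater than $4^{k+2}$. Now let $k\to\infty$.
\end{proof}

\subsection{Tools for obstructing odd order realization}

Let $h\in\Diff^+(M_n)$ have odd order greater than $1$. The derivative of $h$ has no real eigenvalue on the normal bundle of $\Fix(h)$, which therefore has a complex structure. So $\Fix(h)$ consists of isolated points $x$ and orientable surfaces $\Sigma$.

At each $x$, choose an oriented identification $T_xM_n\cong\C^2$ in which $dh=\operatorname{diag}(u_x,v_x)$. Let $h$ act on the normal line bundle of $\Sigma$ by $w_\Sigma$. These \emph{rotation numbers} are roots of unity of odd order, different from $1$. Write $h_*$ for the action on $H_2(M_n;\Z)$. The Lefschetz formula for periodic maps \cite[p.~225]{tD} says that
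\begin{equation}\label{eq:lef}
\tr h_*+2=\chi(\Fix(h)).
\end{equation}
Since $M_n$ is positive definite, the $G$-signature theorem (\cite[\S6]{AS}; see \cite{Go} for an elementary proof in dimension four) says that
\begin{equation}\label{eq:sig}
\tr h_*=\sum_x\frac{(1+u_x)(1+v_x)}{(1-u_x)(1-v_x)}-\sum_\Sigma\frac{4w_\Sigma}{(1-w_\Sigma)^2}\,\Sigma\cdot\Sigma .
\end{equation}

The next lemma is a special case of \cite[Proposition 2.4]{E89}. We include its proof.

\begin{lem}\label{lem:spheres}
Every surface in $\Fix(h)$ is a sphere.
\end{lem}

\begin{proof}
Such a surface is a component of the fixed set of every nontrivial power of $h$. So we may assume that $C=\langle h\rangle$ has prime order $q$. Put $F=\Fix(h)$ and use integer coefficients. Each $H^j(M_n)$ is a sum of copies of $\Z$ and $\Z[C]$, and is zero for odd $j$. Hence $H^i(C;H^j(M_n))=0$ whenever $i+j$ is odd, and so $H^5_C(M_n)=0$. The action is free off $F$, so $H^i_C(M_n,F)=H^i(M_n/C,F)=0$ for $i>4$. Therefore
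\[0=H^5_C(F)=H^5(BC\times F)\supseteq H^4(BC)\otimes H^1(F)=\Z/q\Z\otimes H^1(F),\]
which gives $H^1(F)=0$.
\end{proof}

\begin{lem}\label{lem:sparse}
Let $p$ be prime, and let $A\in\Z[z]$ have fewer than $p$ nonzero coefficients. If $\zeta$ is a root of unity and $A(\zeta)=0$, then $A(\zeta^p)=0$.
\end{lem}

\begin{proof}
Write $\zeta=\omega\eta$, where the order of $\omega$ is a power of $p$ and the order of $\eta$ is prime to $p$. Put $y_j=A(\omega^j\eta^p)$. For $1\le j\le p-1$, the root of unity $\omega^j\eta^p$ has the same order as $\zeta$. It is thus a Galois conjugate of $\zeta$, and $y_j=0$. The sequence $(y_j)$ is a sum of at most $p-1$ geometric progressions, so it satisfies a linear recurrence of order at most $p-1$. Hence $A(\zeta^p)=y_p=0$.
\end{proof}

\subsection{Proving Proposition~\ref{prop:obstr}}

We may assume that $\phi$ has order $m>1$. Let $f$ be a diffeomorphism of order $m$ realizing it, and put $\zeta=e^{2\pi i/m}$. By \eqref{eq:trace}, \eqref{eq:lef} and Lemma~\ref{lem:spheres}, $\Fix(f)$ has $r$ components with $1\le r\le c_1+2$. List the rotation numbers of $f$ as $\zeta^{a_1},\dots,\zeta^{a_{2r}}$, where $0<a_i<m$ and the rotation number of each sphere is listed twice.

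Replace each $\zeta^{a_i}$ by $z^{a_i}$ on the right side of \eqref{eq:sig}. This gives a rational function $Q(z)$ with $Q(\zeta)=c_1$. Clearing denominators, we obtain a polynomial
\[A(z)=\bigl(Q(z)-c_1\bigr)\prod_{i=1}^{2r}(1-z^{a_i})\in\Z[z]\]
that vanishes at $\zeta$. Every exponent in $A$ is the sum of a sublist of $a_1,\dots,a_{2r}$, so $A$ has at most $4^r$ nonzero coefficients.

At most $2r\le 2c_1+4$ primes occur as the order of some $\zeta^{a_i}$. Let $p>4^{c_1+2}$ be any other prime. It suffices to show that $c_p\ne1$.

No $\zeta^{pa_i}$ equals $1$. Hence $f^p\ne1$, and every component of $\Fix(f)$ is also a component of $\Fix(f^p)$. Together these components contribute $Q(\zeta^p)$ to formula \eqref{eq:sig} for $f^p$, and Lemma~\ref{lem:sparse} gives $Q(\zeta^p)=c_1$. Let $Y$ be the union of the remaining components of $\Fix(f^p)$. Subtracting \eqref{eq:lef} and \eqref{eq:sig} for $f$ from the same formulas for $f^p$, and using \eqref{eq:trace}, we find that
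\[\chi(Y)=pc_p\qquad\text{and}\qquad Y\text{ contributes }pc_p\text{ to \eqref{eq:sig} for }f^p .\]

Suppose $c_p=1$. The map $f$ generates a free action of $\Z/p\Z$ on $Y$. This group cannot act freely on a point or a sphere, so it permutes the components of $Y$ freely. As $\chi(Y)=p$, the set $Y$ is one orbit of $p$ isolated points. Since $f$ preserves orientation and commutes with $f^p$, the map $f^p$ has the same rotation numbers $u,v$ at all of them. Thus
\[p\,\frac{(1+u)(1+v)}{(1-u)(1-v)}=p,\]
that is, $u=-v$. This is impossible for two roots of unity of odd order.\qed

\subsection{Proving Proposition~\ref{prop:poisson}}

Put $\kappa=\theta/2$, and let $n!\,a_n$ be the sum of $\theta^{c(\sigma)}$ over all $\sigma\in S_n$ of odd order. By the exponential formula,
\[\sum_{n\ge0}a_nz^n=\exp\Bigl(\theta\sum_{d\text{ odd}}\frac{z^d}{d}\Bigr)=(1+z)^\kappa(1-z)^{-\kappa}.\]
Thus $a_n=\sum_{j\le n}\binom\kappa j b_{n-j}$, where $b_n=\binom{n+\kappa-1}{n}\sim n^{\kappa-1}/\Gamma(\kappa)$ and $\binom\kappa j=O(j^{-1-\kappa})$. By dominated convergence, the terms with $j\le n/2$ sum to $(2^\kappa+o(1))b_n$. The other terms sum to $O(n^{-1-\kappa}\sum_{i\le n}b_i)=O(1/n)=o(b_n)$. So $a_n\sim2^\kappa b_n$, and $a_{n-t}/a_n\to1$ for every fixed $t$.

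Fix integers $j_d\ge0$ for $d\in D$, and put $t=\sum dj_d$. There are $\frac{n!}{(n-t)!}\prod d^{-j_d}$ ways to choose an ordered list of $j_d$ cycles of length $d$ for each $d$, all disjoint. The odd order permutations of the remaining letters have total weight $(n-t)!\,a_{n-t}$. Hence
\[\mathbb E\prod_{d\in D}c_d(c_d-1)\cdots(c_d-j_d+1)=\frac{a_{n-t}}{a_n}\prod_{d\in D}\Bigl(\frac\theta d\Bigr)^{j_d}\longrightarrow\prod_{d\in D}\Bigl(\frac\theta d\Bigr)^{j_d}.\]
The limits are the joint factorial moments of the $Z_d$. Convergence of these moments implies convergence in distribution \cite[Theorem 6.10]{JLR}.\qed

\begin{rmk}
For a particular permutation, \cite{HT} gives far more information than Proposition~\ref{prop:obstr}. The weaker statement is enough here because $c_1$ stays bounded in probability.
\end{rmk}

\section{General subgroups}\label{sec:general}

This section proves a quantitative form of part 2 of Theorem~\ref{thm:main}. All implied constants are absolute.

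\begin{theorem}\label{thm:count}
Let $n\ge2$. Every realizable subgroup of $\OH$ has order at most $\exp(O(\sqrt n\log n))$, and there are at most $\exp(O(n^{3/2}\log^2n))$ such subgroups. They make up a proportion at most $2^{-n^2/4+o(n^2)}$ of all subgroups, and likewise up to conjugacy.
\end{theorem}

Put $N=2n$. We view $\OH$ as a group of permutations of the $N$ vectors $\pm e_i$.

\begin{lem}\label{lem:sylow}
For $n\ge2$ and any prime $p$, a realizable $p$-group $P\le\OH$ has order at most $N^8$.
\end{lem}

\begin{proof}
Choose a triangulation of $M_n$ on which $P$ acts simplicially \cite{Il}. The orbits of simplices have $p$-power sizes, and these sizes add up, with signs, to $\chi(M_n)=n+2$. So the smallest of them divides $n+2$. The barycenter $x$ of a simplex in that orbit has $[P:P_x]\le n+2\le N$.

The stabilizer $P_x$ acts faithfully on $T_xM_n\otimes\C\cong\C^4$. Every irreducible complex representation of a $p$-group is induced from a one-dimensional one \cite[\S8.5]{Se}, so in some basis $P_x$ consists of monomial matrices. Its diagonal subgroup has index at most $4!\le N^3$. A $p$-group of permutations of $N$ letters has exponent at most $N$, so this diagonal subgroup has order at most $N^4$. Hence $|P|\le N\cdot N^3\cdot N^4$.
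\end{proof}

\begin{lem}\label{lem:perm}
Let $N\ge2$. If every Sylow subgroup of $H\le S_N$ has order at most $N^8$, then $|H|\le\exp(O(\sqrt N\log N))$.
\end{lem}

\begin{proof}
Let $\pi(y)$ be the number of primes up to $y$. By hypothesis,
\begin{equation}\label{eq:smooth}
\text{a divisor of $|H|$ with no prime factor greater than $y$ is at most $N^{8\pi(y)}$.}
\end{equation}
Put $k=\lceil\sqrt N\rceil$ and $H_0=H$. For $i=1,\dots,k$, choose a new letter $x_i$ in a longest orbit of $H_{i-1}$, and let $H_i$ be its stabilizer in $H_{i-1}$. Let $\ell$ be the length of a longest orbit of $H_k$. Each index $[H_{i-1}:H_i]$ lies between $\ell$ and $N$.

Let $L\le H$ be the stabilizer of the \emph{set} $\{x_1,\dots,x_k\}$. Its index is at most $\binom Nk\le(3N/k)^k$. The quotient $L/H_k$ embeds in $S_k$, so its order has no prime factor greater than $k$. By \eqref{eq:smooth} and Chebyshev's estimate $\pi(k)=O(k/\log k)$,
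\[[L:H_k]\le N^{8\pi(k)}\le k^{16\pi(k)}\le C^k\]
for an absolute constant $C$. Therefore $\ell^k\le[H:H_k]\le(3CN/k)^k$, and so $\ell\le3C\sqrt N$.

The group $H_k$ has no element of prime order greater than $\ell$. So $|H_k|\le N^{8\ell}$ by \eqref{eq:smooth}, and $|H|\le N^{k+8\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Subgroups of a realizable group $H$ are realizable, so Lemmas~\ref{lem:sylow} and~\ref{lem:perm} give the bound on $|H|$. Any finite group $H$ is generated by at most $\log_2|H|$ elements, which here is $O(\sqrt n\log n)$. Since $|\OH|=2^nn!\le(2n)^n$, the number of realizable subgroups is at most
\[(2n)^{n\cdot O(\sqrt n\log n)}=\exp(O(n^{3/2}\log^2n)).\]
This also bounds the number of conjugacy classes that contain a realizable subgroup.

On the other hand, the graphs of the linear maps $\F_2^{\lfloor n/2\rfloor}\to\F_2^{\lceil n/2\rceil}$ are $2^{\lfloor n^2/4\rfloor}$ distinct subgroups of $G_n$. A conjugacy class has at most $(2n)^n$ members. So $\OH$ has at least $2^{n^2/4-O(n\log n)}$ conjugacy classes of subgroups, and at least that many subgroups. Dividing gives both proportions.
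\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
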